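\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{que}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Z}{\mathbb Z}

\title{Knotless graphs that are far from $2$--apex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $2$--apex graph has a knotless embedding, and the converse was recently proved for large $7$--connected graphs. We study what happens at lower connectivity. We give a criterion for knotless embedding of $4$--trees, the edge-maximal graphs of treewidth four. It is necessary and sufficient whenever no $4$--clique lies in exactly three $5$--cliques. It produces intrinsically knotted graphs of treewidth four, and also $4$--connected knotless graphs of maximum degree ten with any number of disjoint intrinsically linked subgraphs. We prove that a plane graph stays knotless when four crosses are added along one face, whereas five crosses can force a knot. Finally, there are arbitrarily large $6$--connected knotless graphs that are not $2$--apex.
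\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{knotless} if it has a tame embedding in $S^3$ in which every cycle is a trivial knot. Otherwise it is \emph{intrinsically knotted}, or IK. A graph is $l$--apex if deleting $l$ or fewer vertices makes it planar. The standard way to show that a graph is knotless is the following result of Blain et al.\ and of Ozawa and Tsutsumi.

\begin{prop}[\cite{BBFFHL},\cite{OT}] \label{propapex}
Every $2$--apex graph is knotless.
\end{prop}

Mattman~\cite{M} asked about the converse and found the simplest counterexample, the graph $E_9$. On the other hand, every sufficiently large $7$--connected graph with no $K_7$ minor is $2$--apex~\cite{L7}. Since $K_7$ is IK~\cite{CG}, the converse does hold for large $7$--connected graphs. We are concerned with the range in between.

Knotless embeddings can be glued along cuts of at most three vertices, because a cycle then splits as a connected sum; see \cite[Section 4]{MP} and \cite{EFM}. At a cut of four vertices a cycle can split into two tangles, and gluing can fail. Our main theorem gives the compatibility condition for graphs assembled from copies of $K_5$.

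A \emph{$4$--tree} is built from $K_5$ by repeatedly adding a vertex adjacent to the four vertices of a $4$--clique. The \emph{order} of a $4$--clique is the number of $5$--cliques containing it. Joining each $4$--clique to these $5$--cliques gives a tree $T$. Between two $4$--cliques of one $5$--clique there is a bijection that fixes their three common vertices. Composing these along the path in $T$ gives a bijection between any two $4$--cliques, which we call \emph{transport}. A \emph{pairing} of a $4$--clique is a partition into two pairs. A set of $4$--cliques \emph{has parallel pairings} if we can choose a pairing $\pi(Q)$ for each member $Q$ so that, for any two members $Q$ and $Q'$, transport takes $\pi(Q)$ to $\pi(Q')$.

\begin{theorem} \label{thmain}
Let $G$ be a $4$--tree.
\begin{enumerate}
\item If the $4$--cliques of order at least three have parallel pairings, then $G$ is knotless.
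\item If $G$ is knotless, then the $4$--cliques of order at least four have parallel pairings.
\end{enumerate}
In particular, if no $4$--clique has order three, then the condition in \textup{(1)} holds if and only if $G$ is knotless.
\end{theorem}

Each half has a consequence for the comparison with apex graphs.

\begin{cor} \label{corfar}
For every $m$ there is a $4$--connected knotless graph of maximum degree at most ten that contains $m$ disjoint copies of $K_{4,4}$.
\end{cor}

Thus no bounded number of vertex deletions makes these graphs planar, or linklessly embeddable, or of bounded genus.

\begin{cor} \label{cortw}
The least treewidth of an IK graph is four.
\end{cor}

The current list of more than three thousand minor minimal IK graphs~\cite{MP} was found with the algorithm of Miller and Naimi~\cite{MN}, which looks for a double-linked $D_4$ minor (Lemma~\ref{lemD4} below). The minimality of many graphs on the list depends on a question of Foisy: if some embedding has no such minor, must the graph be knotless? Our proof of Theorem~\ref{thmain}(2) uses only double-linked $D_4$ minors, so the answer is yes for $4$--trees with no $4$--clique of order three.

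Next we consider graphs that are close to planar. In a plane graph, a \emph{cell} is a bounded face whose boundary is a $4$--cycle $abcd$ with the edge $ad$ on the outer face. To \emph{add a cross} to the cell is to add the edges $ac$ and $bd$. Proposition~\ref{propapex} allows two crosses. The exact limit is four.

\begin{theorem} \label{thcross}
Adding crosses to at most four cells of any plane graph gives a knotless graph. There is a plane graph on $45$ vertices that becomes IK when crosses are added to five of its cells.
\end{theorem}

The knot in the second statement comes from a pigeonhole argument for Simon invariants. We also observe that the connectivity in~\cite{L7} cannot be lowered, even for knotless graphs.

\begin{prop} \label{prop6}
There are arbitrarily large $6$--connected knotless graphs that are not $2$--apex.
\end{prop}

The closest earlier work to Theorem~\ref{thmain}(2) is Foisy's IK graph on $13$ vertices~\cite{F2}, which joins two copies of $K_{3,4}$, together with the study of its minors in \cite{P} and \cite{O}. The fact that the linked cycles of a knotless $K_{4,4}$ survive a change of one edge is \cite[Lemma 2]{P}, as quoted in \cite[Section 3]{O}. We include a proof of the form we need.

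These results fall short of settling the central problems. We neither characterize knotless graphs nor answer Foisy's question in general. Even for $4$--trees there is a gap at order three (see Remark~\ref{rmk3}). We also leave open the following question, where a positive answer would imply that all knotless graphs are $6$--colorable.

\begin{que}
Is every $7$--connected knotless graph $2$--apex, whatever its size?
\end{que}

Section 2 contains the proofs of Theorem~\ref{thmain} and its corollaries. Theorem~\ref{thcross} and Proposition~\ref{prop6} are proved in Section 3.

\section{Graphs of treewidth four}

After a subsection of preliminaries, we prove part (2) of Theorem~\ref{thmain}, then part (1), and then the corollaries.

\subsection{Definitions and Lemmas}

An embedding of a graph induces embeddings of its minors. Cycles of a minor lift to cycles with the same knot types and linking numbers. In particular, minors of a knotless embedding are knotless. An \emph{odd link} is a pair of disjoint cycles with odd linking number. We will use the $D_4$ lemma of Taniyama and Yasuhara and of Foisy.

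\begin{lemma}[\cite{TY},\cite{F}] \label{lemD4}
Let $C_1,C_2,C_3,C_4$ be cycles of an embedded graph with $C_1\cap C_3=C_2\cap C_4=\emptyset$. Suppose that, for each $i$ modulo four, $C_i\cap C_{i+1}$ is a path, possibly a single vertex. If $\lk(C_1,C_3)\lk(C_2,C_4)\neq 0$, then some cycle is knotted.
\end{lemma}

Contracting the four paths gives the graph $D_4$, a $4$--cycle with its edges doubled. In this situation the $D_4$ is called double-linked.

Let $Q$ be the part of size four in $K_{4,n}$. Two disjoint cycles of $K_{4,n}$ are $4$--cycles, each containing two vertices of $Q$, so they determine a pairing of $Q$. Sachs~\cite{S} showed that every embedding of $K_{4,4}$ minus an edge contains an odd link.

\begin{lemma} \label{lemK4n}
In a knotless embedding of $K_{4,n}$, $n\geq 4$, all odd links determine the same pairing of $Q$. If two knotless embeddings of $K_{4,4}$ agree except on one edge, then they determine the same pairing.
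\end{lemma}

\begin{proof}
Suppose the odd links $(C_1,C_3)$ and $(C_2,C_4)$ determine different pairings. Then $C_i$ and $C_{i+1}$ share exactly one vertex $q$ of $Q$. Any other common vertex is adjacent to $q$ on both cycles, so $C_i\cap C_{i+1}$ is a path. Lemma~\ref{lemD4} now gives a knot.

For the second statement, Sachs's result gives an odd link that avoids the exceptional edge. This link belongs to both embeddings.
\end{proof}

We next recall some facts about rational tangles~\cite{C}. On a sphere with four marked points, a \emph{slope} is an isotopy class of simple closed curves having two marked points on each side. So each slope determines a pairing. Two slopes are \emph{adjacent} if they can be drawn so as to meet in exactly two points. Adjacent slopes have different pairings. They have exactly two common neighbors, and both of these have the third pairing.

The slope of a rational tangle is the boundary of a disk that separates its two strands. If a sphere divides a knot into two rational tangles with adjacent slopes, then the knot is trivial.

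\begin{defn}
Suppose the marked points are the vertices of a copy of $K_4$ drawn on the sphere. The boundaries of regular neighborhoods of its edges give three mutually adjacent slopes, one for each pairing. We call these {\bf basic}. For a pairing $\pi$, the basic slopes of the other two pairings have a second common neighbor. This is the {\bf flipped} slope of $\pi$.
\end{defn}

The next lemma is immediate from the definition.

\begin{lemma} \label{lemslope}
Suppose two slopes have different pairings, one of them is basic, and the other is basic or flipped. Then they are adjacent.
\end{lemma}

\subsection{Finding parallel pairings}

\begin{proof}[Proof of Theorem~\ref{thmain}(2)]
Fix a knotless embedding of $G$. If $Q$ has order $n\geq4$, then $Q$ and the $n$ vertices that extend it to a $5$--clique span a $K_{4,n}$. Let $\pi(Q)$ be the pairing given by Lemma~\ref{lemK4n}.

Let $Q'$ be another $4$--clique of order at least four, and let
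$$Q=Q_0,\ B_1,\ Q_1,\ \ldots,\ B_m,\ Q_m=Q'$$
be the path in $T$. Let $t_k$ be the vertex of $B_k\setminus Q_k$ and $s_k$ the vertex of $B_k\setminus Q_{k-1}$. The edges $t_ks_k$ form four disjoint paths from $Q$ to $Q'$, some possibly trivial, and these paths realize the transport.

Choose vertices $p_1,p_2,p_3$ that extend $Q$ to $5$--cliques other than $B_1$. Choose $p_1',p_2',p_3'$ that extend $Q'$ to $5$--cliques other than $B_m$. These six vertices are distinct and lie off the four paths. Contracting the paths gives a $K_{4,6}$ minor, and Lemma~\ref{lemK4n} gives it a pairing $\rho$. By symmetry, it is enough to show that $\rho=\pi(Q)$.

Let $W$ be the tree formed by $p_1'$, its edges to $Q'$, and the four paths, with the vertices of $Q$ deleted. Note that $W$ contains $s_1$. Contract $W$ to a vertex $w$. There are two natural choices of four edges from $w$ to $Q$: those that were deleted in forming $W$, and those from $s_1$ to $Q$. Together with $p_1,p_2,p_3$, each choice gives a $K_{4,4}$. The first has pairing $\rho$ and the second has pairing $\pi(Q)$. We can pass from one to the other by changing one edge at a time, and each intermediate $K_{4,4}$ is a minor of the knotless embedding. By Lemma~\ref{lemK4n}, $\rho=\pi(Q)$.
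\end{proof}

\subsection{Constructing the embedding}

We will embed a graph $\widehat G$ that has $G$ as a minor. Both $S^3$ and $\widehat G$ are assembled from two kinds of pieces, each a $3$--sphere with some open balls removed.

For each $5$--clique $B$ there is a \emph{simplex piece}. Take the boundary of the $4$--simplex on $B$, together with its $1$--skeleton $K_5$. For each $4$--clique $Q\subset B$ of order at least two, remove a small ball about the center of the tetrahedron on $Q$. Join the four vertices of $Q$ to the boundary of this ball by radial segments, which we call \emph{legs}. The ends of the legs are marked points labelled by $Q$. Radial projection of the edges of the tetrahedron draws a $K_4$ on the sphere, so basic and flipped slopes are defined there.

For each $4$--clique $Q$ of order $k\geq3$ there is a \emph{book piece}. Place four vertices, labelled by $Q$, on a round circle in $S^3$ so that $\pi(Q)$ pairs opposite vertices. Take $k$ pages of the open book whose binding is this circle. Remove a small ball about the center of each page, and join it to the four vertices by radial legs in that page. Each page meets its boundary sphere in an equator through the four marked points. Arcs of the equator give two adjacent slopes, which we call $0$ and $\infty$. Their common neighbors, $1$ and $-1$, both have pairing $\pi(Q)$.

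Now glue the pieces, always matching labels. If $Q$ has order two, glue the two corresponding spheres of simplex pieces so that their copies of $K_4$ agree. If $Q$ has order $k\geq3$, glue the $k$ corresponding spheres of simplex pieces to the $k$ spheres of the book. Do this so that the four edges of $K_4$ that are not pairs of $\pi(Q)$ go to the equator. On such a sphere, $\{0,\infty,1,-1\}$ consists of the three basic slopes and the flipped slope of $\pi(Q)$.

The pieces are glued in the pattern of a tree, so the result is $S^3$. Let $\widehat G$ be the resulting embedded graph. Contracting all legs and deleting parallel edges gives $G$.

The next lemma describes how a cycle passes through one piece. Fill the holes of the piece with balls. Let $C$ be a closed curve, or a union of two disjoint closed curves, that runs along the graph in the piece and contains at least one of its vertices. Call a hole \emph{double} if $C$ passes through all four of its marked points. Assume that $C$ meets every other filling ball in at most one arc, and that these arcs are unknotted.

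\begin{lemma} \label{lempiece}
There are at most two double holes. Moreover:
\begin{enumerate}
\item If there is none and $C$ is connected, then $C$ is a trivial knot.
\item If there is one, then the part of $C$ outside it consists of two arcs forming a rational tangle. Its slope is basic in a simplex piece, and lies in $\{0,\infty,1,-1\}$ in a book piece.
\item If there are two, then the part of $C$ outside them is a product of four arcs in $S^2\times I$. In a simplex piece, the product identifies the marked points by transport and preserves basic and flipped slopes. In a book piece, it preserves labels and the set $\{0,\infty,1,-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A piece has at most five vertices, and each has degree at most two in $C$. A double hole uses one leg at each of four vertices, so there are at most two double holes. In cases (2) and (3) there are too few vertices left for a component of $C$ that avoids the double holes.

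Consider a simplex piece. An unknotted arc in a filling ball, together with its two legs, can be isotoped to lie alongside the corresponding edge of $K_5$. So we may treat it as that edge. Every cycle in the $1$--skeleton of the simplex is trivial, which gives (1).

In case (2), let $Q$ label the double hole. The rest of $C$ is a pair of disjoint paths that join the vertices of $Q$ in pairs. One of them may pass through the fifth vertex, and we can push it across a triangle of the simplex. We obtain two opposite edges of the tetrahedron on $Q$, so the slope is basic.

In case (3), let the holes be labelled $\{x,y,z,t\}$ and $\{x,y,z,s\}$. The rest of $C$ consists of the eight legs and the edge $st$. Subdivide the two tetrahedra by coning from their centers, and then contract $st$. The three tetrahedra containing $st$ collapse. What remains is the suspension of the boundary of a tetrahedron, with the two centers as suspension points. This gives the required product.

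Now consider a book piece. An unknotted arc with its two legs can be isotoped to a chord of its page. In case (1), $C$ is a union of at most four chords, in different pages, on four points of the binding. It has a diagram with at most one crossing.

In case (2), the rest of $C$ is two chords in different pages. If they join consecutive vertices, we can push them to the binding, and the slope is $0$ or $\infty$. Otherwise they are the two diagonals. They then cross once in projection, and the slope is $1$ or $-1$.

In case (3), the rest of $C$ is the eight legs. These lie in the annulus formed by the two pages, so the product takes equator to equator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}(1)]
Let $F$ be a gluing sphere, labelled by the $4$--clique $Q$, and let $D$ be one of the two balls it bounds. We prove the following by induction on the number of pieces in $D$.
\begin{itemize}
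\item[(a)] Every cycle of $\widehat G$ in $D$ is trivial, and every path in $D$ between two marked points of $F$ is an unknotted arc.
\item[(b)] Any two disjoint paths in $D$ that join the marked points in pairs form a rational tangle whose slope is basic or flipped. If it is flipped, then $D$ contains the book of some $4$--clique $Q_0$, and the pairing of the slope is the transport of $\pi(Q_0)$ to $Q$.
\end{itemize}

Let $N$ be the piece of $D$ adjacent to $F$. Its other holes are filled by smaller balls, which satisfy (a) and (b). Suppose $N$ is the book of $Q$. Since the pairings are parallel, a flipped slope in one of the smaller balls has pairing $\pi(Q)$. So, in that case, all tangles in the smaller balls have slopes in $\{0,\infty,1,-1\}$.

We first prove (b). Close the two paths by arcs outside $D$, so that $F$ bounds a double hole, and apply Lemma~\ref{lempiece}. If there is no other double hole, then case (2) gives a basic slope or, when $N$ is a book, possibly the flipped slope of $\pi(Q)$. If there is another double hole, then case (3) carries the tangle in that smaller ball out to $F$. In both situations (b) holds.

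Next we prove (a). A path between two marked points is unknotted exactly when its union with an unknotted arc outside $D$ is a trivial knot. So it is enough to treat a closed curve $C$ for which $F$ does not bound a double hole. If $C$ lies in a smaller ball, it is trivial by induction. If there is no double hole, it is trivial by Lemma~\ref{lempiece}(1).

Otherwise, Lemma~\ref{lempiece} shows that $C$ is the union of two rational tangles. Their pairings differ, since $C$ is connected, and each slope is basic or flipped. We claim that they are not both flipped. If $N$ is a book, both would have pairing $\pi(Q)$. If $N$ is a simplex piece, there would be two double holes, whose filling balls contain the books of $4$--cliques $Q_0$ and $Q_1$ as in (b). The path in $T$ from $Q_0$ to $Q_1$ passes through the labels of these two holes. Since transport takes $\pi(Q_0)$ to $\pi(Q_1)$, the two slopes would again have the same pairing. This proves the claim. By Lemma~\ref{lemslope} the slopes are adjacent, so $C$ is trivial.

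Finally, take any piece $N$, with all of its holes filled by the rest of $S^3$. The argument for (a) shows that every cycle of $\widehat G$ is trivial. Hence the minor $G$ is knotless.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary~\ref{corfar}]
Start with the vertices $1,\ldots,6m$, and join two of them when they differ by at most four. For $0\leq k<m$, add two vertices, each adjacent to all of $Q_k=\{6k+2,\ldots,6k+5\}$. The result is a $4$--tree, hence $4$--connected, and its degrees are at most ten.

The $Q_k$ are the only $4$--cliques of order at least three, and they lie in order along a path of $T$. Transporting one pairing along this path gives parallel pairings, so the graph is knotless. For each $k$, the set $Q_k$, the two added vertices, and the vertices $6k+1$ and $6k+6$ span a $K_{4,4}$. These $m$ subgraphs are disjoint.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cortw}]
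The graphs of the Petersen family have treewidth at least four. So, by~\cite{RST}, a graph of treewidth at most three has a flat embedding, and such an embedding is knotless.

Now take $K_5$ on $\{1,\ldots,5\}$, and let $Q_i$ be the $4$--clique that omits $i$. For each $i\leq4$, add three vertices adjacent to all of $Q_i$. This is a $4$--tree on $17$ vertices in which $Q_1,\ldots,Q_4$ have order four. Transporting from $Q_1$ to $Q_2$, then to $Q_3$, and then back to $Q_1$ interchanges $2$ and $3$. So parallel pairings would force $\pi(Q_1)=\{23,45\}$. Using $Q_4$ in place of $Q_3$ would force $\pi(Q_1)=\{24,35\}$. By Theorem~\ref{thmain}(2), the graph is IK.
\end{proof}

\begin{rmk} \label{rmk3}
Theorem~\ref{thmain}(2) does not extend to order three. In the last example, add two vertices at each $Q_i$ instead of three. There are still no parallel pairings, but deleting $4$ and $5$ leaves a planar graph.
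\end{rmk}

\section{Planar graphs with extra edges}

We prove the two statements of Theorem~\ref{thcross} in the first two subsections and Proposition~\ref{prop6} in the third.

\subsection{Four or fewer crosses}

Draw the two new edges inside each cell so that they cross once. Label each cell $abcd$ counterclockwise, with $ad$ on the outer face. Let $ac$ pass over $bd$ in at most two of the cells, and under $bd$ in at most two. We claim that this diagram is knotless.

Let $C$ be a cycle. If $C$ contains the edges $ac$, $bd$ and $ad$ of some cell, remove that crossing by a Reidemeister I move. At every remaining crossing of $C$, the corner facing $ad$ lies in the unbounded region of the diagram of $C$.

Shade the regions in checkerboard fashion, with the unbounded region shaded. Every edge of the Tait graph is then incident to the vertex of the unbounded region. The sign of the edge records whether $ac$ passes over $bd$. So the Tait graph is a star with multiple edges and loops, and it has at most two edges of each sign. The loops are nugatory crossings. Hence $C$ is a connected sum of closed $2$--braids, one for each class of parallel edges.

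Since $C$ is a knot, each class has an odd number of edges. That number is one or three, and three edges cannot all have the same sign. Every summand is therefore trivial, and so is $C$. \qed

\subsection{Five crosses}

Take three concentric cycles with vertices $u_j$, $v_j$ and $w_j$, $j\in\Z/15$, with the $u_j$ outermost. Add the edges $u_jv_j$ and $v_jw_j$. For $i\in\Z/5$, add a cross to the cell $u_{3i}v_{3i}v_{3i+1}u_{3i+1}$, and let $K_i$ be the resulting complete graph on these four vertices. Call the whole graph $G$. Let $\Sigma_i$ be the cycle
$$u_{3i+1}\,u_{3i+2}\,u_{3i+3}\,v_{3i+3}\,v_{3i+2}\,v_{3i+1},$$
which lies between $K_i$ and $K_{i+1}$. Suppose, for a contradiction, that $G$ has a knotless embedding.

\begin{lemma} \label{lemunlink}
Suppose $A$ and $B$ are disjoint cycles, each of which is one of the $\Sigma_i$ or lies in one of the $K_i$. Then $\lk(A,B)=0$.
\end{lemma}

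\begin{proof}
Let $K_i^+$ be $K_i\cup\Sigma_i$ minus the edge $u_{3i+1}v_{3i+1}$. Let $K_i^-$ be $K_i\cup\Sigma_{i-1}$ minus the edge $u_{3i}v_{3i}$. Both are subdivisions of $K_4$. We first show that if $K$ and $K'$ are disjoint graphs among the $K_i$ and $K_i^\pm$, then their cycles have zero linking number with each other.

Number the branch vertices $u_{3i},v_{3i},v_{3i+1},u_{3i+1}$ from $1$ to $4$. In $K_i$, join them to the inner cycle by the paths
$$u_{3i}u_{3i-1}v_{3i-1}w_{3i-1},\quad v_{3i}w_{3i},\quad v_{3i+1}w_{3i+1},\quad u_{3i+1}u_{3i+2}v_{3i+2}w_{3i+2}.$$
In $K_i^+$, contract the subdivided edge from $u_{3i+1}$ as far as $v_{3i+2}$, and use the edge $v_{3i+2}w_{3i+2}$ as the fourth path. Treat $K_i^-$ symmetrically.

The paths for $K$ avoid $K'$, and conversely. The eight paths reach the inner cycle in cyclic order. They are disjoint, except that the fourth path of one graph may merge with the first path of the other.

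Let $p<q$ be branch vertices of $K$, and let $r<s$ be branch vertices of $K'$. Using two disjoint arcs of the inner cycle, we can join $q$ to $r$ and $s$ to $p$ by disjoint paths whose interiors avoid $K\cup K'$. Merging causes no difficulty, since it can involve only the paths at $q$ and $r$, or only those at $s$ and $p$.

Let $T_p$ be the triangle of $K$ that omits $p$, and define $T'_r$ in $K'$ in the same way. After the two joining paths are contracted, Lemma~\ref{lemD4} applies to $T_q,T_p,T'_s,T'_r$. Writing $M_{pr}=\lk(T_p,T'_r)$, we find that
$$M_{pr}M_{qs}=0\qquad\text{whenever } p<q \text{ and } r<s.$$
Orient the triangles of each graph so that they sum to zero. Then every row and column of $M$ sums to zero. If $M\neq0$, its first nonzero row $p$ has nonzero entries in two columns $r<s$. Column $s$ has another nonzero entry, in some row $q>p$. This is a contradiction, so $M=0$.

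The cycle space of $K_i\cup\Sigma_i$ is spanned by those of $K_i$ and $K_i^+$. The same holds for $K_i\cup\Sigma_{i-1}$, with $K_i^-$. So it is enough to find two disjoint graphs, each of the form $K_i$, $K_i\cup\Sigma_i$ or $K_i\cup\Sigma_{i-1}$, that contain $A$ and $B$ respectively. For $\Sigma_i$ and $\Sigma_{i+1}$, use $K_i\cup\Sigma_i$ and $K_{i+2}\cup\Sigma_{i+1}$. In every other case, enlarge each $\Sigma_i$ to $K_i\cup\Sigma_i$. This works because every cycle of $K_i$ or $K_{i+1}$ meets $\Sigma_i$.
\end{proof}

Fix a diagram of the embedding. For distinct oriented edges $e$ and $f$, let $\langle e,f\rangle$ be the sum of the signs of the crossings between them. Let $\langle e,e\rangle$ be twice the sum of the signs of the self-crossings of $e$. Extend this bilinearly to $1$--chains. For disjoint cycles, $\langle A,B\rangle=2\lk(A,B)$.

We will use the Simon invariant of an embedded $K_{3,3}$. Describe $K_{3,3}$ as a hexagon with edges $x_k$ from $k$ to $k+1$, together with edges $y_k$ from $k$ to $k+3$ for $k=1,2,3$. Up to sign, the invariant is
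\begin{multline} \label{eqsimon}
L=\sum\langle x_k,x_l\rangle+\langle y_1,x_2-x_5\rangle+\langle y_2,x_3-x_6\rangle+\langle y_3,x_4-x_1\rangle\\
-\langle y_1,y_2\rangle-\langle y_2,y_3\rangle+\langle y_1,y_3\rangle,
\end{multline}
where the sum is over the nine pairs of disjoint hexagon edges~\cite{T}. Let $a_2$ denote the second coefficient of the Conway polynomial. Motohashi and Taniyama~\cite{MT} proved that the sum of $a_2$ over the $6$--cycles, minus its sum over the $4$--cycles, equals $(L^2-1)/8$. So $L=\pm1$ in a knotless embedding.

For $S\subset\Z/5$, form a subgraph of $G$ as follows. Start with the $u$--cycle and the $v$--cycle. For each $i\in S$, replace the edges $u_{3i}u_{3i+1}$ and $v_{3i}v_{3i+1}$ by the two edges of the cross. Orient all these edges in the direction of increasing index, and let $R_S$ be their sum. Now add the ten rungs $u_{3i}v_{3i}$ and $u_{3i+1}v_{3i+1}$. The result is a circular ladder if $|S|$ is even, and a M\"obius ladder if $|S|$ is odd.

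Let $Z_0,\ldots,Z_9$ be the cycles between consecutive rungs, with indices modulo ten. They are alternately $4$--cycles in the $K_i$ and the cycles $\Sigma_i$. Orient them, and choose $\eta_k=\pm1$ so that the common rung cancels in $Z_k+\eta_kZ_{k+1}$. Define
\begin{equation} \label{eqt}
4\,t(S)=\langle R_S,R_S\rangle-\sum_k\langle Z_k,Z_k\rangle-2\sum_k\eta_k\langle Z_k,Z_{k+1}\rangle .
\end{equation}

\begin{lemma} \label{lemt}
The function $t$ has the following properties.
\begin{enumerate}
\item There are numbers $\epsilon_i$ such that $t(S)=t(\emptyset)+\sum_{i\in S}\epsilon_i$.
\item $t(\emptyset)$ is an even integer.
\item If $|S|$ is odd, then $t(S)=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R_S=R_\emptyset+\sum_{i\in S}X_i$, where $X_i$ is a $4$--cycle in $K_i$. By Lemma~\ref{lemunlink}, $\langle X_i,X_j\rangle=0$ for $i\neq j$. Each of the other terms in \eqref{eqt} depends on the state of at most one cell. This proves (1).

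Lemma~\ref{lemunlink} also gives $\langle Z_k,Z_l\rangle=0$ unless $l\in\{k-1,k,k+1\}$. For $S=\emptyset$, let $U$ and $V$ be the $u$--cycle and the $v$--cycle. We can orient the $Z_k$ so that every $\eta_k=1$ and $\sum Z_k=U-V$. Then
$$4\,t(\emptyset)=\langle U+V,U+V\rangle-\langle U-V,U-V\rangle=8\lk(U,V),$$
which proves (2).

Now let $|S|$ be odd. The cycle $R_S$ and any three rungs form a subdivision of $K_{3,3}$. In the notation of \eqref{eqsimon}, the cycles between these three rungs are
$$P_1=x_1+y_2-x_4-y_1,\quad P_2=x_2+y_3-x_5-y_2,\quad P_3=x_3-y_1-x_6-y_3.$$
Each is a signed sum of consecutive $Z_k$. Since nonconsecutive $Z_k$ pair to zero, \eqref{eqt} becomes
$$4\,t(S)=\langle R_S,R_S\rangle-\sum_k\langle P_k,P_k\rangle-2\langle P_1,P_2\rangle-2\langle P_2,P_3\rangle+2\langle P_3,P_1\rangle .$$
Put $A=x_1+x_2+x_3-y_1$ and $B=x_4+x_5+x_6+y_1$. Then $R_S=A+B$ and $P_1+P_2+P_3=A-B$, so
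$$t(S)=\langle A,B\rangle+\langle P_1,P_3\rangle .$$
When this is expanded, the terms involving equal or adjacent edges cancel, and what remains is \eqref{eqsimon}. Hence $t(S)=\pm1$.
\end{proof}

We can now finish the proof of Theorem~\ref{thcross}. Write $t_i=t(\{i\})=\pm1$ and $t_\emptyset=t(\emptyset)$. By Lemma~\ref{lemt}, for any three distinct indices,
$$t_i+t_j+t_k-2t_\emptyset=\pm1,\qquad\text{and also}\qquad \sum_{i\in\Z/5}t_i-4t_\emptyset=\pm1 .$$
Three of the five $t_i$ are equal. Replacing $t$ by $-t$ if necessary, we may assume that they equal $1$. Then $3-2t_\emptyset=\pm1$, and since $t_\emptyset$ is even, $t_\emptyset=2$. The first equation now forces every triple of the $t_i$ to have sum $3$, so every $t_i=1$. The left side of the second equation is then $5-8=-3$. This contradiction shows that $G$ is IK. \qed

\subsection{Six-connected graphs}

\begin{proof}[Proof of Proposition~\ref{prop6}]
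Let $P$ be a $5$--connected plane triangulation with three vertices $p_1,p_2,p_3$ at mutual distance at least three. Regular subdivisions of the icosahedron give arbitrarily large examples. Let $H$ be $P$ together with the triangle $p_1p_2p_3$. Let $G$ be $H$ together with a vertex $z$ adjacent to every vertex of $H$. Then $G$ is $6$--connected.

A triangle--Y move on $p_1p_2p_3$ gives a graph that becomes $P$ when $z$ and the new vertex are deleted. That graph is knotless by Proposition~\ref{propapex}. Triangle--Y moves preserve intrinsic knotting~\cite{MRS}, so $G$ is knotless as well.

Suppose $G-a,b$ is planar. If $z$ is neither $a$ nor $b$, then $H-a,b$ is outerplanar. This is impossible, since it is $3$--connected. So we may assume that $a=z$, and $H-b$ is planar. The $3$--connected graph $P-b$ has a unique plane embedding, whose faces are triangles of $P$ and one face bounded by the neighbors of $b$. Two of the $p_i$ differ from $b$. They are adjacent in $H-b$, but they lie on no common face of $P-b$, since their distance in $P$ is at least three. This contradiction shows that $G$ is not $2$--apex.
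\end{proof}

\end{document}
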